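# On the communication complexity of parallel Sequential Monte Carlo methods: optimality of the island particle model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sequential Monte Carlo methods are parallelized by splitting the particles into islands, one per processor, which interact from time to time. We study how much interaction is necessary over *all* parallel algorithms. Suppose that $N_2$ processors, each allowed $nN_1$ evaluations of the potentials, approximate a Feynman-Kac model with horizon $n$ under a standard ratio condition. We prove that every algorithm, however adaptive and however long its messages, needs at least a constant times $n/(N_1\log(eN_2))$ rounds of communication. An island filter that exchanges one particle per island and per round attains this bound up to a logarithmic factor, and up to a constant when processors are plentiful. Among algorithms that read the potentials in time order, we determine the optimal error for every number of rounds, and the number of messages needed to match the centralized filter. We also show that a network latency $\lambda$ costs about $\sqrt\lambda$ per time step, and we extend the results to models that forget their past.

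## 1 Introduction

Particle approximations of Feynman-Kac measures are a basic tool in filtering, Bayesian computation and rare event simulation [6]. Fix a horizon $n\ge1$. Let $(X_p)_{0\le p\le n}$ be a Markov chain on measurable spaces $E_p$, with initial law $\eta_0$ and kernels $M_p$, and let $g_p:E_p\to(0,\infty)$ be bounded measurable potentials. The Feynman-Kac measures and the normalizing constant are

$$\gamma_p(f)=\mathbb E\Big[f(X_p)\prod_{0\le q<p}g_q(X_q)\Big],\qquad \eta_p=\frac{\gamma_p}{\gamma_p(1)},\qquad Z_n=\gamma_n(1).$$

In a hidden Markov model, $g_p$ is the likelihood of the $p$-th observation, $\eta_n$ is the predictive distribution and $Z_n$ is the likelihood of the data. Under standard conditions, the bootstrap filter with $N\ge n$ particles estimates $Z_n$ with relative variance $O(n/N)$ [3]. Its selection step couples all the particles at every time, which is costly on a parallel machine.

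In the island particle model of Vergé, Dubarry, Del Moral and Moulines [17], the population is split into $N_2$ islands of $N_1$ particles. These authors compared independent islands with islands selected at every step, and asked when interaction is beneficial. Limit theorems for these two schemes were developed in [5, 7]. Whiteley, Lee and Heine [18] asked more generally how far the interaction can be reduced. Their $\alpha$SMC framework led to stable algorithms based on forests [13], butterfly networks [12] and expanders [15]. Heine and Whiteley [11] showed that the local exchange filter of [2] does not in general retain the Monte Carlo rate uniformly in time. Each of these results concerns one algorithm or one family of algorithms. They leave open whether a different method could do as well with far less communication, or with none.

In this paper we answer this question in the minimax sense. Let $\varepsilon$ be the required accuracy.

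* **All algorithms.** Every algorithm that makes $nN_1$ evaluations per processor in $R$ rounds needs $N_1N_2\gtrsim n/\varepsilon^2$ and $RN_1\log(eN_2)\gtrsim n$. An island filter succeeds as soon as $A=N_1N_2\varepsilon^2/n\gtrsim1$ and $RN_1\log A\gtrsim n$.
* **One-pass algorithms.** If the potentials are read in time order, the optimal squared error is
$$\frac R{N_2}\Big(\exp\Big\{\Theta\Big(\frac n{RN_1}\Big)\Big\}-1\Big)$$
whenever this quantity is small. Matching the centralized filter takes $\Theta(N_2n/N_1)$ messages.
* **Latency and forgetting.** A latency $\lambda$ costs about $n\sqrt\lambda$ units of time. If the model forgets its past in $\tau$ steps, a one-pass algorithm can match the centralized filter without interaction exactly when $\tau=O(N_1)$.

The main contribution lies in the lower bounds. To our knowledge, they are the first bounds on communication in Sequential Monte Carlo that hold for arbitrary algorithms. The upper bounds use known ideas: island selection [17], nested filters [14] and second moment estimates [3].

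Our model of computation is borrowed from distributed stochastic optimization [19, 20]. So is the strategy of building a chain along which one round of $N_2$ machines gains only about $\log N_2$ links. For sampling from approximate counts, Golowich, Moitra and Rohatgi [9] proved that a nearly quadratic number of queries is necessary, and [8] gives a lower bound on the population of myopic particle filters. These two results concern work rather than communication. The parallel counting and sampling results of [1, 10] use oracles that give direct access to conditional or intermediate distributions, which are not available here.

Section 2 defines parallel algorithms and derives the island filter. Section 3 establishes its optimality. Latency and forgetting are treated in Section 4, and all proofs are collected in Section 5.

## 2 Algorithm derivation

Set $Q_{p+1}(x,\mathrm dy)=g_p(x)M_{p+1}(x,\mathrm dy)$ and $Q_{p,q}=Q_{p+1}\cdots Q_q$, with $Q_{p,p}$ the identity. For a probability measure $\mu$ on $E_p$, let $\Phi_{p,q}(\mu)=\mu Q_{p,q}/\mu Q_{p,q}(1)$, so that $\eta_q=\Phi_{p,q}(\eta_p)$.

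Fix $\kappa\ge2$. We denote by $\mathcal M_n(\kappa)$ the class of models such that

$$Q_{p,q}1(x)\le\kappa\,Q_{p,q}1(y)\qquad\text{for all }0\le p\le q\le n\text{ and }x,y\in E_p.\tag{1}$$

This is the usual condition behind the variance bound $O(n/N)$. It holds with $\kappa=\kappa_g\kappa_M$ if $g_p(x)\le\kappa_gg_p(y)$ and $M_p(x,\cdot)\le\kappa_MM_p(y,\cdot)$, but it does not require any mixing. Throughout, $c>0$ denotes an absolute constant and $C$ a constant depending only on $\kappa$. Both may change from line to line.

A *parallel algorithm* knows the state spaces, $\eta_0$ and the kernels. It learns the potentials through *calls*: a call at a pair $(p,x)$ of its choice returns $g_p(x)$. It has $N_2$ processors sharing a random seed, and it works in *rounds*. Each call of a processor is a function of

* the seed,
* all the answers obtained by all processors in earlier rounds, and
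* that processor's own answers in the current round.

The output is a function of the seed and of all the answers. Thus $R=1$ means that the processors do not interact before their results are combined.

The duration of a round is the largest number of calls made in it by one processor, and may be random. We say that the algorithm has *time $T$ and $R$ rounds* if it always uses at most $R$ rounds, of total duration at most $T$. Memory, message length and all other computations are free. The definition therefore covers MCMC moves, backward sampling, look-ahead, learned proposals and parallelization in time.

We consider two tasks:

* estimating $Z_n$ with relative error at most $\varepsilon$;
* estimating $\eta_n(f)$, for a given $f:E_n\to[0,1]$, with absolute error at most $\varepsilon$.

An algorithm is *$\varepsilon$-accurate* for a task if it succeeds with probability at least $3/4$ for every model in $\mathcal M_n(\kappa)$. Except in Section 4.2, all statements hold for each of the two tasks.

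We now describe the island filter. It differs from the double bootstrap of [17] in two respects: islands are selected only every $L$ steps, and a selected island passes on a single particle.

> **Algorithm 1** (island filter with period $L$). Let $R=\lceil n/L\rceil$ and $t_r=\min(rL,n)$. Write $m_p^i$ for the empirical measure of island $i$ at time $p$.
>
> 1. *Initialization.* Each island draws $N_1$ independent particles from $\eta_0$.
> 2. For $r=1,\dots,R$:
>    * *Evolution within the islands.* For $p=t_{r-1},\dots,t_r-1$, island $i$ draws its $N_1$ particles at time $p+1$ independently from $\Phi_{p,p+1}(m^i_p)$. It records $\Omega_r^i=\prod_{t_{r-1}\le p<t_r}m_p^i(g_p)$.
>    * *Selection between islands* (if $r<R$). Island $i$ reports $\Omega^i_r$ and its first particle $Y^i_r$. Each island then draws, independently, one point from $\nu_r=\sum_i\Omega_r^i\delta_{Y_r^i}/\sum_i\Omega_r^i$, and moves all its particles to that point.
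> 3. With $\bar\Omega_r=N_2^{-1}\sum_i\Omega^i_r$, return
> $$\hat\gamma_n(\varphi)=\Big(\prod_{r<R}\bar\Omega_r\Big)\frac1{N_2}\sum_{i=1}^{N_2}\Omega_R^i\,m_n^i(\varphi),\qquad \hat Z_n=\hat\gamma_n(1),\qquad\hat\eta_n=\hat\gamma_n/\hat Z_n.$$

This algorithm has time $nN_1$ and $R$ rounds. It only simulates the chain and evaluates the potentials at the simulated points. Each interaction can be carried out through a coordinator with $2N_2$ messages, each containing at most one state and one number.

The error is governed by the function

$$\Delta_b(L)=\frac n{LN_2}\big(e^{bL/N_1}-1\big),\qquad b,L>0.$$

By convexity of the exponential, $\Delta_b(L)$ is increasing in $L$, and

$$\Delta_b(L)\ge \frac{bn}{N_1N_2},\qquad \Delta_{sb}(L)\ge s\,\Delta_b(L)\quad\text{for }s\ge1.\tag{2}$$

**Theorem 1.** *Let $1\le L\le n$, with $L\ge N_1$ or $L=n$. For every model in $\mathcal M_n(\kappa)$ and every $\varphi:E_n\to[1,2]$, the estimator $\hat\gamma_n(\varphi)$ is unbiased and*

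$$\frac{\operatorname{Var}\hat\gamma_n(\varphi)}{\gamma_n(\varphi)^2}\le\Big(1+\frac{e^{4\kappa L/N_1}-1}{N_2}\Big)^R-1.\tag{3}$$

*If $\varepsilon\le1$ and $\Delta_{4\kappa}(L)\le\varepsilon^2/1200$, this relative variance is at most $\varepsilon^2/300$ and Algorithm 1 is $\varepsilon$-accurate.*

*Proof.* See Section 5.1.

## 3 Minimax analysis of the island filter

### 3.1 Arbitrary algorithms

The following theorem is the main result of the paper.

**Theorem 2.** *Let $\varepsilon\le1/300$. Every $\varepsilon$-accurate algorithm with $N_2$ processors, time $T$ and $R$ rounds satisfies*

$$N_2T\ge c\,n^2/\varepsilon^2.\tag{4}$$

*If $T\ge n$, it also satisfies*

$$R\,T\log(eN_2)\ge c\,n^2.\tag{5}$$

*Proof.* See Section 5.3.

Inequality (4) is an elementary testing bound, and the substance lies in (5). The idea is as follows. Every $\ell$ steps the chain acquires a hidden sign, which shifts the mean of the next $\ell$ potentials by about $1/\ell$. A sign therefore changes the weight of a path by a constant factor, but reading it takes about $\ell^2$ calls. Estimating $Z_n$ requires finding paths with an unusually large proportion of positive signs. When $\ell$ is a large multiple of $T/n$, no processor has time to read enough signs by itself. We show that pooling the work of $N_2$ processors gains only $O(\log N_2)$ further signs per round.

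The island filter nearly attains both bounds at once.

**Theorem 3.** *Let $T\ge n$, $\varepsilon\le1$ and $A=N_2T\varepsilon^2/n^2$. Suppose that*

$$A\ge C\qquad\text{and}\qquad R\,T\log A\ge Cn^2.\tag{6}$$

*Then Algorithm 1, with $N_1=\lfloor T/n\rfloor$ and a suitable period, uses at most $R$ rounds, has relative variance at most $\varepsilon^2/300$, and is $\varepsilon$-accurate.*

*Proof.* See Section 5.1.

Take $T=nN_1$, $\varepsilon\le 1/300$ and $A\ge C$. The least number of rounds $R^\star$ of any $\varepsilon$-accurate algorithm then satisfies

$$\frac{c\,n}{N_1\log(eN_2)}\le R^\star\le\Big\lceil\frac{C\,n}{N_1\log A}\Big\rceil.$$

If $A\ge N_2^\alpha$ for a fixed $\alpha>0$, this determines $R^\star$ up to a constant factor. In general the two sides differ by a factor $O(\log(eN_2))$, and we do not know whether this gap can be closed for arbitrary algorithms. The case $R=1$ shows that independent processors need $N_1\log(eN_2)\gtrsim n$, whatever they compute and however their outputs are combined.

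### 3.2 One-pass algorithms

The logarithmic gap disappears for algorithms that read the potentials in time order, as filters do.

An algorithm is *one-pass* if it proceeds in steps $p=0,\dots,n-1$, and in step $p$ each processor calls only $g_p$, at most $N_1$ times. It *has $R$ rounds* if the steps are grouped in advance into at most $R$ consecutive intervals, with no communication inside an interval. The bootstrap filter, the island filters of [17] and $\alpha$SMC are all one-pass.

**Theorem 4.** *Let $1\le R\le n$ and $L=\lceil n/R\rceil$.*

*(i) If $\varepsilon\le1/300$ and a one-pass algorithm with $R$ rounds is $\varepsilon$-accurate, then $\varepsilon^2\ge\Delta_c(L)$.*

*(ii) If $\Delta_C(L)\le\varepsilon^2\le1$, then Algorithm 1 with a suitable period has $R$ rounds and is $\varepsilon$-accurate.*

*Proof.* See Section 5.4.

When $L=O(N_1)$, the optimal squared error has the order $n/(N_1N_2)$ of the centralized bootstrap filter. Beyond that point it grows exponentially in $L/N_1$. Interacting about once every $N_1$ steps is thus both sufficient and necessary for matching the centralized filter.

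Adaptive schemes do not communicate at prescribed times, so for them we count messages instead. Consider a one-pass algorithm in which any processor may send a message of any length to any other, at any moment. The actions of a processor depend only on the seed, on its own answers, and on the messages it has received, with their arrival times. We count one message per recipient. The final collection of results is free.

**Theorem 5.** *For every $A_0>0$ there are $c_0,C_0>0$ with the following property. Suppose that $n\ge C_0N_1$, $\varepsilon\le1/300$ and $\varepsilon^2\le A_0\,n/(N_1N_2)$. Then every $\varepsilon$-accurate one-pass algorithm uses, on some model of $\mathcal M_n(\kappa)$, at least $c_0N_2\,n/N_1$ messages in expectation.*

*Proof.* See Section 5.5.

Algorithm 1 with $L=N_1$ reaches this accuracy, for $A_0=C$, with at most $2N_2n/N_1$ messages of one particle each. By comparison, the double bootstrap makes $nN_2$ selections of islands of $N_1$ particles each.

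## 4 Extensions

### 4.1 Asynchronous networks with latency

Suppose that a call takes one unit of time, and that information takes $\lambda\in\mathbb N$ units to travel between processors. Bandwidth is unlimited and no synchronization is imposed. One designated processor must deliver the output. Let $W^\star$ be the least running time of an $\varepsilon$-accurate algorithm.

**Theorem 6.** *If $\varepsilon\le1/300$ and $\log(eN_2)\le\lambda\le n^2$, then*

$$c\Big(\frac{n^2}{N_2\varepsilon^2}+n\sqrt{\frac{\lambda}{\log(eN_2)}}\Big)\le W^\star\le C\Big(\frac{n^2}{N_2\varepsilon^2}+n\sqrt\lambda\Big).$$

*Proof.* See Section 5.6.

A filter that interacts at every step pays $n\lambda$ for the latency. When latency dominates, islands of about $\sqrt\lambda$ particles interacting every $\sqrt\lambda$ steps pay only $n\sqrt\lambda$. No algorithm improves on this by more than a factor $O(\sqrt{\log(eN_2)})$.

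### 4.2 Models that forget their past

The models behind Theorem 2 have a memory comparable to the horizon. For $1\le\tau\le n$ and $\delta\ge0$, let $\mathcal M_n(\kappa,\tau,\delta)$ consist of the models in $\mathcal M_n(\kappa)$ such that

$$\sup_D\big|\Phi_{p,p+\tau}(\mu)(D)-\Phi_{p,p+\tau}(\nu)(D)\big|\le\delta\qquad\text{for all }\mu,\nu\text{ and }p\le n-\tau,$$

the supremum being over measurable sets. Here we consider only the estimation of $Z_n$.

**Theorem 7.** *Let $0\le\delta\le\varepsilon\tau/(16\kappa n)$, and define accuracy with respect to $\mathcal M_n(\kappa,\tau,\delta)$.*

*(a) Theorem 2 holds with $\tau^2$ in place of $n^2$ in (5). Conversely, if $T\ge n$, $\varepsilon\le1$, $A=N_2T\varepsilon^2/n^2\ge C$ and $RT\log A\ge C\tau^2$, there is an $\varepsilon$-accurate algorithm with time $T$ and $R$ rounds.*

*(b) Let $1\le R\le n$ and $L=\min(\tau,\lceil n/R\rceil)$. Theorem 4(i) holds with this $L$. Conversely, if $N_1\ge3$ and $\Delta_C(L)\le\varepsilon^2\le1$, there is an $\varepsilon$-accurate one-pass algorithm with $R$ rounds.*

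*Proof.* See Section 5.7.

The algorithms used here run island filters on overlapping windows of time. Related ideas are the finite-window correction of population control bias [16] and segmented filters [4].

Part (b) with $R=1$ gives a minimax answer to the question raised in [17]. Without interaction, a one-pass algorithm can match the centralized filter if and only if $\tau=O(N_1)$. Under uniform exponential forgetting one may take $\tau$ of order $\log(n/\varepsilon)$, so that islands of logarithmic size never need to interact.

## 5 Proofs

Apart from elementary inequalities, we use only Hoeffding's inequality, Pinsker's inequality and the chain rule for relative entropy.

### 5.1 Proofs of Theorems 1 and 3

*Proof of Theorem 1.* Put $\chi=2\kappa$ and $h_p=Q_{p,n}\varphi$. By (1), $\sup h_p\le\chi\inf h_p$, so that $\mu(h_p^2)\le\chi\,\mu(h_p)^2$ for every probability measure $\mu$. The average of $h_p$ over $k$ independent draws from $\mu$ therefore has mean $\mu(h_p)$ and second moment at most

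$$\Big(1+\frac{\chi-1}k\Big)\mu(h_p)^2.\tag{7}$$

Consider island $i$ in round $r$, and set

$$H_p=m_p^i(h_p)\prod_{t_{r-1}\le q<p}m^i_q(g_q).$$

Since $m^i_p(g_p)\,\Phi_{p,p+1}(m^i_p)(h_{p+1})=m^i_p(h_p)$, the process $H_p$ is a martingale. Define $U_r^i=\Omega^i_rh_{t_r}(Y_r^i)$ for $r<R$, and $U_R^i=H_n$. Put $\nu_0=\eta_0$. Condition on everything that precedes the draws from $\nu_{r-1}$. The $U_r^i$ are then independent and identically distributed, with mean $\nu_{r-1}(h_{t_{r-1}})$.

By (7), a sampling step multiplies the second moment by at most $1+\chi/N_1$. There are at most two exceptional steps in a round, for which $k=1$ and the factor is at most $\chi$. These are the initial draw when $r>1$, and the last step when $r<R$. Hence the conditional second moment of $U^i_r$ is at most $D$ times its squared mean, where

* $D=(1+\chi/N_1)^{n+1}$ if $R=1$;
* $D=\chi^2(1+\chi/N_1)^L$ if $R\ge2$, in which case $L\ge N_1$.

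Since $\chi^2\le e^\chi$, in both cases $D\le e^{2\chi L/N_1}=e^{4\kappa L/N_1}$.

Now set $\Gamma_0=\gamma_n(\varphi)$ and $\Gamma_r=\big(\prod_{s<r}\bar\Omega_s\big)N_2^{-1}\sum_iU^i_r$. For $r<R$ we have $N_2^{-1}\sum_iU_r^i=\bar\Omega_r\,\nu_r(h_{t_r})$. Therefore $(\Gamma_r)$ is a martingale, and

$$\mathbb E\,\Gamma_r^2\le\Big(1+\frac{D-1}{N_2}\Big)\mathbb E\,\Gamma_{r-1}^2.$$

As $\Gamma_R=\hat\gamma_n(\varphi)$, this proves unbiasedness and (3).

Since $R\le2n/L$, the right side of (3) is at most $\exp\{2\Delta_{4\kappa}(L)\}-1$. This is at most $\varepsilon^2/300$ when $\Delta_{4\kappa}(L)\le\varepsilon^2/1200$. By Chebyshev's inequality, with probability at least $3/4$ both $\hat\gamma_n(1)$ and $\hat\gamma_n(1+f)$ have relative error at most $\varepsilon/6$. On this event $|\hat\eta_n(f)-\eta_n(f)|\le\varepsilon$. ∎

*Proof of Theorem 3.* For $C$ large, $x=\log A/(16\kappa)$ is at least $1$. Take $L=\min(n,\lceil xN_1\rceil)$, so that $L\le2xN_1$. Using $2N_1\ge T/n$, we get

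$$\Delta_{4\kappa}(L)\le\frac{n\,e^{8\kappa x}}{2xN_1N_2}\le\frac{n^2\sqrt A}{TN_2}=\frac{\varepsilon^2}{\sqrt A}\le\frac{\varepsilon^2}{1200}.$$

The number of rounds is at most $\lceil n/(xN_1)\rceil\le\lceil32\kappa n^2/(T\log A)\rceil\le R$. Theorem 1 concludes the proof. ∎

### 5.2 A family of random models

All the lower bounds rest on one construction and three lemmas. Fix integers $\ell\ge1$, $K\ge0$, $J\ge1$, $B\ge1$ and a number $\theta\in[0,1/J]$. Put

$$d=(K+1)\ell,\qquad a=\frac1{2\ell},\qquad\beta=2^{-13}.$$

We always assume that $K=0$ or $K\ge1/\beta$. Choose $J$ disjoint sets of $d$ consecutive times in $\{0,\dots,n-1\}$, called *segments*. Each segment is divided into $K+1$ consecutive *blocks* of $\ell$ times.

**The chain.** The chain carries a colour $b\in\{0,1\}$, which is uniform at time $0$ and never changes. Outside the segments, and at time $n$, the state is just $b$ and the potential equals $1$. At the $i$-th time of a segment, the state is $(b,y_1,\dots,y_i)$, where the letters $y_1,y_2,\dots$ are independent and uniform on $\{1,\dots,B\}$. Thus each transition in a segment appends a letter, and the word is erased when the segment ends. The test function is $f(b)=b$.

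**The tree.** In a given segment, a *vertex of generation $k$* is a state at the first time of block $k$. Its parent $v^-$ is its prefix of generation $k-1$, or a root $\varnothing$ if $k=1$. For a state $x$ in block $k$, let $v(x)$ be its prefix of generation $k$. We write $u\le v$ if $u\ne\varnothing$ is $v$ or an ancestor of $v$.

Each vertex $v$ of generation $1,\dots,K$ receives an independent uniform sign $\sigma_v\in\{-1,1\}$. A vertex $v$ of generation $K$ is *good* if

$$\sum_{u\le v}\sigma_u\ge K/32.$$

When $K=0$, the root is good.

**The potentials.** Given the signs, each state $x$ of the segment receives an independent variable $\xi(x)\in\{-1,1\}$ with mean

$$\begin{cases}a\,\sigma_{v(x)}&\text{if $x$ is in one of the blocks }1,\dots,K,\\ \theta a\,\mathbf 1\{b=1,\ v(x)^-\text{ is good}\}&\text{if $x$ is in block }K+1.\end{cases}$$

We set $g_p(x)=1+\xi(x)/8$. Different segments use independent variables.

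The signs and potentials are drawn once, before the algorithm starts. We write $\mathbb P_\theta$ for their joint law with the seed. The chain itself does not depend on $\theta$. Finally, let $G_j$ be the number of calls, by all processors, at states $x$ in the last block of segment $j$ such that $v(x)^-$ is good.

**Lemma 1.** *As $B\to\infty$, the model belongs to $\mathcal M_n(2)$ with $\mathbb P_\theta$-probability tending to $1$, and*

$$Z_n\to\zeta\,\frac{1+u_\theta}2,\qquad\eta_n(f)\to\frac{u_\theta}{1+u_\theta}\qquad\text{in probability}.$$

*Here $\zeta>0$ does not depend on $\theta$, $u_0=1$, and $u_\theta\ge1+J\theta/32$.*

*Proof.* The *label* of a state $x$ in a segment is $\xi(x)$, together with $\sigma_x$ if $x$ carries a sign. A transition into a segment, or inside one, chooses uniformly in a family of $B$ states. Given the labels of their common prefixes, these states have independent and identically distributed labels. Call *ideal* the model in which the next label is drawn afresh from this conditional law.

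Every possible label has conditional probability at least $1/8$, and the number of families is polynomial in $B$. By Hoeffding's inequality and a union bound, with probability tending to $1$ all label frequencies in all families are within a factor $1\pm B^{-1/3}$ of their probabilities. On this event, from any starting state, the probability of every sequence of labels is within a factor $(1\pm B^{-1/3})^n$ of its ideal value. The same is then true of $Q_{p,q}1(x)$, $Z_n$ and $\gamma_n(f)$. It suffices to compute in the ideal model, where the potentials along a path are independent given the colour and the signs.

Let $p<q$, and take first $\theta=0$. Then $Q_{p,q}1(x)$ is the product of three factors:

* $g_p(x)$;
* $(1+a\sigma/8)^i$, where $i<\ell$ is the number of times strictly between $p$ and $q$ in the block of $p$, and $\sigma=\sigma_{v(x)}$ (we put $\sigma=0$ if there is no such sign);
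* a number that does not depend on $x$.

Passing to a general $\theta$ multiplies this by a factor between $1$ and $(1+\theta a/8)^{J\ell}\le e^{1/16}$. Since $a/8=1/(16\ell)$, the ratio in (1) is at most

$$\frac97\Big(\frac{1+1/(16\ell)}{1-1/(16\ell)}\Big)^{\ell}e^{1/16}\le\frac97\cdot\frac{17}{15}\,e^{1/16}<1.6.$$

This proves the first assertion.

Now weight a path by the potentials of the first $K$ blocks of a segment. Its $K$ signs remain independent, with probabilities proportional to $(1\pm a/8)^\ell$. Their common mean is

$$\tanh\big(\ell\operatorname{artanh}(a/8)\big)\ge\tanh(1/16)>0.062.$$

Let $\pi$ be the weighted probability of reaching a good vertex. If $K\ge1/\beta$, Hoeffding's inequality gives $\pi\ge1-e^{-K(0.03)^2/2}\ge1/2$. If $K=0$, then $\pi=1$.

Let $\zeta$ be the ideal normalizing constant for $\theta=0$. Colour $0$ contributes $\zeta/2$ to $Z_n$, and colour $1$ contributes $\zeta u_\theta/2$, where

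$$u_\theta=\Big(1+\pi\big[(1+\theta a/8)^\ell-1\big]\Big)^J\ge1+\frac{J\theta}{32}.\qquad∎$$

**Lemma 2.** *Let $\varepsilon\le1/300$ and $\theta=300\varepsilon/J$. Every $\varepsilon$-accurate algorithm satisfies*

$$\liminf_{B\to\infty}\ \theta^2a^2\sum_{j=1}^J\mathbb E_0G_j\ge\frac12.$$

*Proof.* We have $u_\theta\ge1+9\varepsilon$. Therefore

$$\frac{1+u_\theta}2>\frac{1+\varepsilon}{1-\varepsilon}\qquad\text{and}\qquad\frac{u_\theta}{1+u_\theta}-\frac12>2\varepsilon.$$

By Lemma 1, for either task, comparing the output with a fixed threshold distinguishes $\mathbb P_0$ from $\mathbb P_\theta$, with error probability at most $1/4+o(1)$ under each. The two laws of the seed and the answers are thus at total variation distance at least $1/2-o(1)$. By Pinsker's inequality, their relative entropy is at least $1/2-o(1)$.

Adjoining all the signs to the observations can only increase the relative entropy. The signs and the seed have the same law under $\mathbb P_0$ and $\mathbb P_\theta$. List the calls in an order compatible with their dependence, and apply the chain rule. A call contributes nothing unless it is counted by some $G_j$, and then it contributes at most $-\frac12\log(1-\theta^2a^2)\le\theta^2a^2$. ∎

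The next lemma is the heart of the argument.

**Lemma 3.** *Let $K\ge 1/\beta$ and fix a segment $j$. Suppose that the algorithm is given all the potentials outside this segment for free. Suppose also that it uses $R$ rounds, in each of which every processor makes at most $w$ calls in the segment. Then*

$$a^2\,\mathbb E_0G_j\le4e^{-\beta K}(\Lambda^R-1),\qquad\text{where}\quad\Lambda=1+N_2\big[(1+a^2/4)^w-1\big].$$

*Proof.* We work under $\mathbb P_0$ and include the potentials outside the segment in the seed. By adding calls whose answers are ignored, we may assume that every processor makes exactly $w$ calls in each round.

*Step 1: posterior means.* An *exploration* is a sequence of calls in the segment, each determined by the seed and the previous answers in the sequence. Its *history* consists of the seed and the answers so far. The likelihood of a history is proportional to

$$\prod_x\big(1+a\,\sigma_{v(x)}\xi(x)\big),$$

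the product running over the distinct states called in blocks $1,\dots,K$. Hence the signs are independent given the history. Let $\bar\sigma_v$ be their conditional means.

A repeated call, or a call in the last block, changes no mean. A call at a new state $x$ in one of the first $K$ blocks changes only $s=\bar\sigma_{v(x)}$. The answer is $\xi\in\{-1,1\}$ with probability $(1+as\xi)/2$, and the new mean is $s'=(s+a\xi)/(1+as\xi)$. Conditionally on the history,

$$\mathbb E\,s'=s,\qquad\mathbb E\,(s'-s)^2=\frac{a^2(1-s^2)^2}{1-a^2s^2}\le a^2.\tag{8}$$

*Step 2: a Lyapunov function.* Put $t=2^{-7}$ and $\rho(s)=(1+ts)/(1+t^2)$. For a vertex $v$ of generation at most $K$, define

$$\Pi(v)=\prod_{u\le v}\rho(\sigma_u),\qquad\bar\Pi(v)=\prod_{u\le v}\rho(\bar\sigma_u)=\mathbb E[\Pi(v)\mid\text{history}].$$

Both equal $1$ at the root. Summing over generations $1,\dots,K$, set

$$V=1+\frac14\sum_v\bar\sigma_v^2\,\bar\Pi(v^-).$$

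Since $ts\le t^2+s^2/4$, we have $\rho(s)\le1+s^2/4$. Therefore $\bar\Pi(u)-\bar\Pi(u^-)\le\frac14\bar\sigma_u^2\,\bar\Pi(u^-)$. Summing along the path to $v$ gives

$$\bar\Pi(v)\le V\qquad\text{for every }v.\tag{9}$$

As a function of a single mean $\bar\sigma_v$, the quantity $V$ is the sum of $\frac14\bar\sigma_v^2\,\bar\Pi(v^-)$ and an affine function. Suppose that the next call is at $x$, and let $V'$ be the value after that call. By (8),

$$\mathbb E[V'-V\mid\text{history}]\le\frac{a^2}4\,\bar\Pi(v(x)^-)=\frac{a^2}4\,\mathbb E\big[\Pi(v(x)^-)\mid\text{history}\big].\tag{10}$$

We now apply (10) to two different explorations. The link between them is that $\Pi$ depends on the true signs only, and not on the exploration.

*Step 3: the view of one processor.* Let $\mathcal H_{r-1}$ be the history of all processors at the end of round $r-1$, and let $V_{r-1}$ be the corresponding value of $V$. Thus $V_0=1$. Let $x_{i,1},\dots,x_{i,w}$ be the calls of processor $i$ in round $r$.

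The calls of the earlier rounds, followed by those of processor $i$ alone, form an exploration. By (9) and (10), its value of $V$ after $k$ calls of round $r$ has conditional mean at most $(1+a^2/4)^kV_{r-1}$ given $\mathcal H_{r-1}$. The point $x_{i,k+1}$ is determined by its history at that moment. Using (9) again,

$$\mathbb E\big[\Pi(v(x_{i,k+1})^-)\mid\mathcal H_{r-1}\big]\le(1+a^2/4)^k\,V_{r-1}.$$

Put $S_r=\frac{a^2}4\sum_{i,k}\Pi(v(x_{i,k})^-)$. Summing over $k$ and $i$ yields

$$\mathbb E[S_r\mid\mathcal H_{r-1}]\le(\Lambda-1)V_{r-1}.\tag{11}$$

*Step 4: the pooled view.* List the calls of round $r$ processor by processor, after those of the earlier rounds. This is also an exploration, and it ends with the history $\mathcal H_r$. Summing (10) along it and using (11), we obtain

$$\mathbb E[V_r\mid\mathcal H_{r-1}]\le V_{r-1}+\mathbb E[S_r\mid\mathcal H_{r-1}]\le\Lambda V_{r-1}.$$

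Hence $\mathbb EV_r\le\Lambda^r$, and by (11),

$$\sum_{r=1}^R\mathbb ES_r\le\Lambda^R-1.$$

Finally, $\log\rho(\sigma)\ge t\sigma-2t^2$ for $\sigma=\pm1$. A good vertex $v$ therefore satisfies

$$\log\Pi(v)\ge tK/32-2t^2K=\beta K.$$

It follows that $\sum_rS_r\ge\frac{a^2}4e^{\beta K}G_j$, which proves the lemma. ∎

### 5.3 Proof of Theorem 2

For (4), take $K=0$, $\ell=1$ and $J=n$. Then $a=1/2$ and $\sum_jG_j\le N_2T$. Lemma 2 gives $(300\varepsilon/n)^2N_2T\ge2$.

For (5), we prove that $RT\log(eN_2)\ge c\tau^2$ for every integer $1\le\tau\le n$, using one segment of length at most $\tau$. The theorem is the case $\tau=n$. We may assume that $\beta^2\tau^2/T\ge48$, since otherwise the claim is immediate.

Rounds without calls can be dropped, so we may also assume that $R\le T$. Put $w=\lceil T/R\rceil$, and cut each round into pieces in which every processor makes at most $w$ calls. This only adds opportunities to communicate. It produces at most $T/w+R\le2R$ rounds, and $2Rw\le4T$.

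Take $J=1$, $\ell=\lceil T/(\beta\tau)\rceil$ and $K=\lfloor\tau/\ell\rfloor-1$. Since $T\ge\tau$, we have $\ell\le2T/(\beta\tau)$. Therefore

$$K\ge\frac\tau{2\ell}\ge\frac{\beta\tau^2}{4T}\ge\frac{12}\beta,\qquad a^2T=\frac T{4\ell^2}\le\frac{\beta\tau}{4\ell}\le\frac{\beta K}2.$$

Moreover $\Lambda\le N_2e^{a^2w/4}$, so that $\Lambda^{2R}\le N_2^{2R}e^{a^2T}$. Since $\theta\le1$, Lemmas 2 and 3 give

$$\frac12\le4N_2^{2R}e^{-\beta K/2}.$$

As $\beta K/4\ge3>\log8$, we conclude that

$$2R\log N_2\ge\frac{\beta K}4\ge\frac{\beta^2\tau^2}{16T}.\qquad∎$$

### 5.4 Proof of Theorem 4

*(i)* We prove that $\varepsilon^2\ge\Delta_c(L)$ for every integer $1\le L\le\lceil n/R\rceil$, using segments of length at most $L$.

Suppose first that $L\le16N_1/\beta^2$. The proof of (4) uses segments of length $1$ and gives $\varepsilon^2\ge c_1n/(N_1N_2)$ with an absolute $c_1>0$. For $c$ small enough, this is at least $\Delta_c(16N_1/\beta^2)\ge\Delta_c(L)$.

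Suppose now that $L>16N_1/\beta^2$. Take $\ell=N_1/\beta$ and $K=\lfloor L/(4\ell)\rfloor-1$. Then $K\ge L/(8\ell)\ge1/\beta$ and $d\le L/4$. Consider $\lfloor n/d\rfloor$ consecutive intervals of length $d$. At most $R-1$ of them are cut by the end of a round, and we take the others as segments. Since $R\le2n/L$, their number satisfies

$$J\ge n/d-R\ge2n/L.$$

Each segment lies within one round and is not called in any other. Lemma 3 thus applies with one round and $w=N_1d$. Since $a^2w/4=\beta(K+1)/16\le\beta K/2$, it gives

$$a^2\,\mathbb E_0G_j\le4N_2e^{-\beta K/2}.\tag{12}$$

By Lemma 2, there is an absolute $c_2\in(0,1]$ such that

$$\varepsilon^2\ge\frac{J\,e^{\beta K/2}}{8\cdot300^2N_2}\ge c_2\,\frac n{LN_2}\exp\Big(\frac{\beta^2L}{16N_1}\Big).$$

By (2), this is at least $\Delta_c(L)$ with $c=c_2\beta^2/16$.

*(ii)* If $L\ge N_1$, use the period $L$. Otherwise use the period $\min(N_1,n)\ge L$, for which (2) gives

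$$\Delta_{4\kappa}(\min(N_1,n))\le\frac{e^{4\kappa}n}{N_1N_2}\le\Delta_{e^{4\kappa}}(L).$$

In both cases there are at most $R$ rounds. By (2), Theorem 1 applies when $C=1200e^{4\kappa}$. ∎

### 5.5 Proof of Theorem 5

Choose an integer $K\ge1/\beta$, depending only on $A_0$, such that

$$16\cdot300^2A_0\,\beta^{-1}Ke^{-\beta K/2}\le\frac14.$$

Take $\ell=N_1/\beta$ and $C_0=2K/\beta$, so that $d\le n$. Use $J=\lfloor n/d\rfloor\ge\beta n/(4KN_1)$ consecutive segments. Let $D$ be the number of pairs $(i,j)$ such that processor $i$ receives a message during segment $j$.

Fix $j$. For each processor, consider a copy which has the same state at the start of segment $j$, and then runs the same program as if no message arrived. The calls of the copy depend only on the seed, the potentials before the segment, and its own answers. The copies therefore form a one-round algorithm, to which (12) applies.

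A processor that receives no message during the segment makes the same calls as its copy. Any other processor makes at most $N_1\ell$ calls in the last block. Since $a^2N_1\ell\le1$, we obtain

$$\theta^2a^2\sum_j\mathbb E_0G_j\le4\theta^2JN_2e^{-\beta K/2}+\theta^2\,\mathbb E_0D.$$

With $\theta=300\varepsilon/J$, the first term on the right is at most $1/4$, by the choice of $K$ and the bound on $\varepsilon^2$. Lemma 2 then gives

$$\liminf_{B\to\infty}\mathbb E_0D\ge\frac{J^2}{4\cdot300^2\varepsilon^2}\ge2c_0\,\frac{N_2n}{N_1},$$

where $c_0>0$ depends only on $A_0$. Since $D\le JN_2$, Lemma 1 shows that the models outside $\mathcal M_n(\kappa)$ contribute $o(1)$ to $\mathbb E_0D$. For some model in the class, the expectation of $D$ is therefore at least $c_0N_2n/N_1$. The number of messages is at least $D$. ∎

### 5.6 Proof of Theorem 6

Consider an $\varepsilon$-accurate algorithm with running time $W$, and cut time into slots of length $\lambda$. A call cannot depend on answers obtained by other processors in the same slot. We thus have a parallel algorithm with time $W$ and $\lceil W/\lambda\rceil$ rounds. Inequality (4) gives $W\ge cn^2/(N_2\varepsilon^2)$.

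If $W<\lambda$, the output depends on the calls of one processor only. Then (4) with $N_2=1$ gives $W\ge cn^2\ge cn\sqrt\lambda$.

If $W\ge\lambda$, then (5) with $T=\max(W,n)$ gives

$$\frac{2W}\lambda\,\max(W,n)\log(eN_2)\ge cn^2.$$

Put $x=\lambda/\log(eN_2)\ge1$. We get $W\ge cn\min(x,\sqrt x)=cn\sqrt x$, which completes the lower bound.

For the upper bound, run Algorithm 1 with $N_1=\lceil Cn/(N_2\varepsilon^2)+\sqrt\lambda\,\rceil$ and $L=\min(N_1,n)$. By Theorem 1 it is $\varepsilon$-accurate. Its running time is at most $nN_1+2\lambda(n/N_1+1)$. Since $\lambda\le n\sqrt\lambda$, this has the required order. ∎

### 5.7 Proof of Theorem 7

*Lower bounds.* In the construction of Section 5.2, fix the colour to be $1$. Then $Z_n\to\zeta u_\theta$, and Lemmas 2 and 3 remain valid for the estimation of $Z_n$.

Suppose that $d\le\tau$. Among any $\tau$ consecutive transitions, at least one does not depend on its starting point, so $\Phi_{p,p+\tau}$ is constant. The models therefore lie in $\mathcal M_n(2,\tau,0)$ with probability tending to $1$. The proofs in Sections 5.3 and 5.4(i) use segments of length at most $\tau$ and at most $L\le\tau$ respectively. They give the stated lower bounds.

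*Reduction to windows.* Put $J=\lceil n/\tau\rceil\le2n/\tau$ and $s_j=\min(j\tau,n)$. Using the shared seed, all processors simulate the same path $(X^*_p)$ of the chain. Define $z_0=\eta_0Q_{0,s_1}1$ and, for $1\le j<J$,

$$z_j=Q_{s_{j-1},s_{j+1}}1(X^*_{s_{j-1}}),\qquad z_j'=Q_{s_{j-1},s_j}1(X^*_{s_{j-1}}).$$

Given the path, these $2J-1$ numbers are normalizing constants of models satisfying (1), with horizons at most $2\tau$.

Let $k_j=Q_{s_j,s_{j+1}}1$. Then $Z_n=z_0\prod_{1\le j<J}\eta_{s_j}(k_j)$, while

$$\frac{z_j}{z'_j}=\Phi_{s_{j-1},s_j}\big(\delta_{X^*_{s_{j-1}}}\big)(k_j).$$

By forgetting and (1), $z_j/z_j'$ is within a factor $1\pm\kappa\delta$ of $\eta_{s_j}(k_j)$. Since $J\kappa\delta\le\varepsilon/8$, the ratio $\prod z_j/\prod z_j'$ is within a factor $1\pm\varepsilon/4$ of $Z_n$.

Suppose that, given the path, the $z_j$ and $z'_j$ are estimated independently and without bias, each with relative variance at most

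$$\omega=\frac{\varepsilon^2\tau}{2048\,n}.$$

Each of the two products then has relative variance at most $(1+\omega)^J-1\le\varepsilon^2/512$. By Chebyshev's inequality, with probability at least $3/4$ both have relative error at most $\varepsilon/8$. Their ratio is then within a factor $1\pm\varepsilon$ of $Z_n$. It remains to achieve the variance $\omega$ within the allowed resources.

*Upper bound in (a).* Pad all the subproblems to the common horizon $\min(2\tau,n)$ with identity kernels and unit potentials.

If $N_2\ge2J$, give each subproblem its own group of $\lfloor N_2/(2J)\rfloor\ge N_2\tau/(8n)$ processors. Apply Theorem 3 to each group, with $300\omega$ in place of $\varepsilon^2$. The parameter that plays the role of $A$ is at least $A/256$. Condition (6) therefore holds for every subproblem when $C$ is large enough, and all groups follow the same schedule.

If $N_2<2J$, give each processor at most $\lceil2J/N_2\rceil\le8n/(N_2\tau)$ subproblems. It solves each of them alone, with

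$$\Big\lfloor \frac{TN_2}{16n}\Big\rfloor\ge \frac{An}{32\varepsilon^2}$$

particles. This takes time at most $T$ and one round. By (3), the relative variance is at most $\exp\{256\kappa\varepsilon^2\tau/(An)\}-1$, which is at most $\omega$ when $A\ge C$.

*Upper bound in (b).* If $\tau\ge\lceil n/R\rceil$, use Theorem 4(ii). Otherwise $L=\tau$. Each time $p$ is involved in at most three subproblems. Solve every subproblem by Algorithm 1 in a single round, using all $N_2$ processors and $\lfloor N_1/3\rfloor\ge N_1/6$ particles per processor. The resulting algorithm is one-pass and has one round. By (3), each relative variance is at most

$$\frac{e^{48\kappa\tau/N_1}-1}{N_2}=\frac\tau n\,\Delta_{48\kappa}(\tau).$$

By (2), this is at most $\omega$ when $\Delta_C(\tau)\le\varepsilon^2$ with $C=2048\cdot48\kappa$. ∎

## References

[1] N. Anari, R. Gao, A. Rubinstein. Parallel sampling via counting. *STOC*, 2024. arXiv:2408.09442.

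[2] M. Bolić, P. M. Djurić, S. Hong. Resampling algorithms and architectures for distributed particle filters. *IEEE Trans. Signal Process.* 53, 2005.

[3] F. Cérou, P. Del Moral, A. Guyader. A nonasymptotic theorem for unnormalized Feynman-Kac particle models. *Ann. Inst. Henri Poincaré Probab. Stat.* 47, 2011.

[4] H. P. Chan, C. W. Heng, A. Jasra. Theory of parallel particle filters for hidden Markov models. arXiv:1409.4160.

[5] D. Crisan, J. Míguez, G. Ríos-Muñoz. On the performance of parallelisation schemes for particle filtering. *EURASIP J. Adv. Signal Process.*, 2018.

[6] P. Del Moral. *Feynman-Kac Formulae*. Springer, 2004.

[7] P. Del Moral, E. Moulines, J. Olsson, C. Vergé. Convergence properties of weighted particle islands with application to the double bootstrap algorithm. *Stoch. Syst.* 6, 2016.

[8] N. Golowich, F. Chen, D. Rohatgi, R. Singhal, C. Domingo-Enrich, D. J. Foster, A. Krishnamurthy. Reject, resample, repeat: understanding parallel reasoning in language model inference. arXiv:2603.07887.

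[9] N. Golowich, A. Moitra, D. Rohatgi. The power of test-time training for approximate sampling. arXiv:2606.11437.

[10] D. G. Harris, V. Kolmogorov, H. Liu, Y. Yin, Y. Zhang. Near-optimal parallel approximate counting via sampling. arXiv:2604.01263.

[11] K. Heine, N. Whiteley. Fluctuations, stability and instability of a distributed particle filter with local exchange. *Stochastic Process. Appl.* 127, 2017.

[12] K. Heine, N. Whiteley, A. T. Cemgil. Parallelizing particle filters with butterfly interactions. *Scand. J. Stat.* 47, 2020.

[13] A. Lee, N. Whiteley. Forest resampling for distributed sequential Monte Carlo. *Stat. Anal. Data Min.* 9, 2016.

[14] C. A. Naesseth, F. Lindsten, T. B. Schön. Nested sequential Monte Carlo methods. *ICML*, 2015.

[15] D. Sen. Particle filter efficiency under limited communication. *Biometrika* 109, 2022.

[16] C. J. Umrigar, M. P. Nightingale, K. J. Runge. A diffusion Monte Carlo algorithm with very small time-step errors. *J. Chem. Phys.* 99, 1993.

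[17] C. Vergé, C. Dubarry, P. Del Moral, E. Moulines. On parallel implementation of sequential Monte Carlo methods: the island particle model. *Stat. Comput.* 25, 2015. arXiv:1306.3911.

[18] N. Whiteley, A. Lee, K. Heine. On the role of interaction in sequential Monte Carlo algorithms. *Bernoulli* 22, 2016.

[19] B. Woodworth, B. Bullins, O. Shamir, N. Srebro. The min-max complexity of distributed stochastic convex optimization with intermittent communication. *COLT*, 2021. arXiv:2102.01583.

[20] B. Woodworth, J. Wang, A. Smith, B. McMahan, N. Srebro. Graph oracle models, lower bounds, and gaps for parallel stochastic optimization. *NeurIPS*, 2018.
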